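\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{que}{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\ima}{\mathrm{Im}\,}

\begin{document}

\title{The radical of a small ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}The Jacobson radical of a small ring is nilpotent, and the quotient by it has a Wedderburn--Artin decomposition.\end{abstract}

\maketitle

The Jacobson radical of an Artinian ring is nilpotent. The same holds for $\omega$-stable rings \cite[Cherlin, Reineke]{CR}, for stable rings \cite[Baldwin, Rose]{BR} and, by a harder argument, for $\aleph_0$-categorical rings \cite[Cherlin]{Ch1,Ch2}. Both $\omega$-stable and $\aleph_0$-categorical theories are small, as is every theory with fewer than continuum many countable models. For small rings, the best result we know is Milliet's: the radical is locally nilpotent, even when the ring is only weakly small \cite{M2}. This leaves open whether the radical of a small ring is nilpotent. We prove that it is, and we describe the quotient. The proof also shows that an $\mathrm{NTP}_2$ nil ring of bounded index is nilpotent, which extends the recent theorem of d'Elb\'ee, Davoust and Tindzogho Ntsiri on NIP rings \cite{DDT}.

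The method comes from Milliet's work on small skew fields \cite{M1}, where a strictly decreasing chain of images of an endomorphism is turned into a binary tree of definable cosets. In a nil ring, the powers of a multiplication map vanish too soon for this to help. We apply the same tree to the multivalued map $ra\mapsto rb$, for suitable matrices $a$ and $b$. Packing many products into a single parameter is in the spirit of Cherlin's work, but we do not use his theorem, and so obtain a new proof of it.

\section{Preliminaries}

\begin{defn}A structure in a countable language is \emph{small} if, for each $n$, its theory has at most countably many complete $n$-types over the empty set.\end{defn}

\emph{Definable} means definable with parameters. A structure interpretable in a small one over finitely many parameters is small. This applies to a definable subring of a small ring, and to the quotient by a definable ideal.

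Rings are associative. They need not be commutative or have an identity, and they may carry additional structure. Ideals are two-sided. We write $R^1$ for the multiplicative monoid obtained by adding a formal identity to $R$, and $J(R)$ for the Jacobson radical. The radical is definable, since $x\in J(R)$ if and only if $\forall r\,\exists z\ (xr+z+xrz=0)$. For the density theorem and the other classical results on rings used below, see \cite{Her}.

\begin{defn}Let $G$ be an abelian group and $\rho$ a subgroup of $G\times G$. A \emph{$\rho$-path} is a finite or infinite sequence $u_0,u_1,\dots$ with $(u_k,u_{k+1})\in\rho$ for all $k$. We write $\ima\rho^n$ for the set of last terms of $\rho$-paths $u_0,\dots,u_n$.\end{defn}

The sets $\ima\rho^n$ form a decreasing chain of subgroups, starting with $\ima\rho^0=G$. If two consecutive terms are equal, the chain is constant from there on. When $\rho$ is the graph of an endomorphism, the following argument is that of \cite[Proposition 1.9]{M1}.

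\begin{prop}\label{chain}\emph{(Chain condition)} Let $G$ be an abelian group definable in a small structure, and $(\rho_c)$ a definable family of subgroups of $G\times G$. There is an integer $n$ such that $\ima\rho_c^n=\ima\rho_c^{n+1}$ for every $c$.\end{prop}

\begin{proof}Suppose not. For every $n$, there are $c$ and a $\rho_c$-path $u_0,\dots,u_n$ with $u_n\notin\ima\rho_c^{n+1}$. Then $u_k\notin\ima\rho_c^{k+1}$ for all $k\leq n$. By compactness, some elementary extension contains $c$ and an infinite $\rho_c$-path $(u_k)$ such that
$$u_k\in I_k\setminus I_{k+1}\quad\text{for all }k,\qquad\text{where }I_k=\ima\rho_c^k.$$

Let $v_0,\dots,v_k$ be another path with $v_0=u_0$. The differences $u_i-v_i$ form a path starting at $0$, which can be prolonged backwards by any number of zeros. Hence $u_k-v_k\in I_m$ for every $m$. It follows that each coset $u_k+I_m$ is definable over the finite set $A$ consisting of $c$, $u_0$ and the parameters defining $G$ and the family.

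For $\varepsilon\in\{0,1\}^m$, consider the $A$-definable coset
$$C_\varepsilon=\sum_{k<m}\varepsilon_ku_k+I_m.$$
The cosets $C_{\varepsilon0}$ and $C_{\varepsilon1}$ lie in $C_\varepsilon$ because $u_m\in I_m$, and they are disjoint because $u_m\notin I_{m+1}$. The branches of this tree give $2^{\aleph_0}$ types over $A$, against smallness.\end{proof}

The next statement is a ring-theoretic form of \cite[Corollary 1.10]{M1}. The construction of the idempotent is classical \cite{Dr}.

\begin{cor}\label{fitting}Let $R$ be a small ring. There is $N\geq1$ such that for every $x\in R$:
\begin{itemize}
\item[(i)] $x^N\in x^{N+1}R\cap Rx^{N+1}$.
\item[(ii)] If $x\in J(R)$, then $x^N=0$.
\item[(iii)] There is an idempotent $e\in xR\cap Rx$ such that $x^N$ is a unit of the ring $eRe$, and $e$ commutes with every element commuting with $x$.
\end{itemize}\end{cor}

\begin{proof}Apply Proposition \ref{chain} to the graphs of left and right multiplication by $x$. We get $n\geq1$, independent of $x$, with $x^nR=x^{n+2}R$ and $Rx^n=Rx^{n+2}$. So $N=n+1$ satisfies (i).

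If $x\in J(R)$, write $x^N=x^N(xr)$. As $xr$ is quasi-regular, $x^N=0$.

For (iii), iterate (i) to get $x^N=x^{2N}u=vx^{2N}$. Put $e=vx^{2N}u$, so that $e=x^Nu=vx^N$. Then $e^2=e$ and $ex^N=x^Ne=x^N$. In $eRe$, the element $x^N$ has right inverse $eue$ and left inverse $eve$. If $c$ commutes with $x$, then $ce=x^Ncu$ and $ec=vcx^N$, whence $ce=ece=ec$.\end{proof}

An ideal generated by a definable set need not be definable. The usual annihilator argument gets round this.

\begin{lem}\label{envelope}If a definable subset $S$ of a ring $R$ generates a nilpotent ideal, then $S$ lies in a definable nilpotent ideal.\end{lem}

\begin{proof}Let $I$ be the ideal generated by $S$, with $I^m=0$. Put $A_0=0$, and $A_j=\{x\in R: xI^j=0\}$ for $j\geq1$. These are ideals, and $A_m=R$. They are definable, as $x\in A_j$ means that $xr_1s_1\cdots r_js_j=0$ for all $r_i\in R^1$ and $s_i\in S$. So
$$K=\{y\in R: A_{j+1}\,y\subseteq A_j\text{ for all }j<m\}$$
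is a definable ideal containing $I$. Since $RK^m=0$, we have $K^{m+1}=0$.\end{proof}

We write
$$\sigma_k(x_1,\dots,x_k)=\sum_{\pi\in\mathrm{Sym}(k)}x_{\pi(1)}\cdots x_{\pi(k)}.$$
Both parts of the following lemma are well known. The second is Levitzki's trick.

\begin{lem}\label{identities}Let $R$ be a ring satisfying the identity $x^N=0$, where $N\geq2$. Then
\begin{itemize}
\item[(i)] $\sigma_N$ vanishes on $R$.
\item[(ii)] $x^{N-1}R^1x^{N-1}=0$ for every $x\in R$.
\end{itemize}\end{lem}

\begin{proof}By inclusion and exclusion, $\sigma_N(x_1,\dots,x_N)$ is the sum of the elements $(-1)^{N-|A|}(\sum_{i\in A}x_i)^N$ over the subsets $A$ of $\{1,\dots,N\}$. This gives (i).

For (ii), note first that $x^{2N-2}=0$. Now let $r\in R$, and put $z=x^{N-1}r$ and $w=x^{N-1}rx^{N-1}$. As $xz=0$,
$$0=(x+z)^N=\sum_{i=1}^Nz^ix^{N-i}=w+wt,\qquad\text{where }t=\sum_{i=2}^Nrz^{i-2}x^{N-i}.$$
Thus $w=w(-t)^N=0$.\end{proof}

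\section{Small rings}

We first isolate a configuration that a small ring cannot contain on a large scale. We shall then find it in a definable quotient of every non-nilpotent nil ring of bounded index.

\begin{defn}A \emph{$(k,n)$-grid} in a ring $R$ consists of elements $X,Y\in R$ with $XY\neq0$, row vectors $s_1,\dots,s_n,y_1,\dots,y_n$ and column vectors $x_1,\dots,x_n,t_1,\dots,t_n$, each with $k$ entries in $R$, such that
$$s_ix_j=\delta_{ij}X\quad\text{and}\quad y_it_j=\delta_{ij}Y\qquad(1\leq i,j\leq n).$$
We say that $R$ has \emph{bounded grids} if for every $k$ there is $n$ such that $R$ has no $(k,n)$-grid.\end{defn}

\begin{rmk}Let $R$ be the commutative $\mathbb F_p$-algebra without identity generated by $x_i,y_i$ $(i\geq1)$, subject to $x_i^2=y_i^2=0$. It satisfies $x^p=0$ and is not nilpotent. For $n\geq2$, a $(1,n)$-grid is given by $X=x_1\cdots x_n$ and $Y=y_1\cdots y_n$, with $s_i$ the product $X$ with $x_i$ left out and $t_i$ the product $Y$ with $y_i$ left out.\end{rmk}

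\begin{lem}\label{nogrid}A small ring has bounded grids.\end{lem}

\begin{proof}Fix $k$, and let $G=R^k$ be the group of row vectors. For $k\times k$ matrices $a,b$ over $R$, put
$$\rho_{a,b}=\{(ra,rb):r\in G\}.$$
By Proposition \ref{chain}, there is $n\geq2$ with $\ima\rho_{a,b}^{n-1}=\ima\rho_{a,b}^n$ for all $a,b$. Suppose that $R$ has a $(k,n)$-grid, and let $\rho=\rho_{a,b}$ for
$$a=\sum_{i=1}^nx_iy_i,\qquad b=\sum_{i=1}^{n-1}x_iy_{i+1}.$$

For $i<n$ we have $s_ia=Xy_i$ and $s_ib=Xy_{i+1}$. So $Xy_1,\dots,Xy_n$ is a $\rho$-path, and $Xy_n\in\ima\rho^{n-1}$.

On the other side, $bt_1=0$, and $bt_{j+1}=x_jY=at_j$ for $j<n$. Hence every $(u,v)\in\rho$ satisfies
$$vt_1=0\quad\text{and}\quad vt_{j+1}=ut_j\quad(j<n).$$
By induction on $m\leq n$, every $v\in\ima\rho^m$ satisfies $vt_1=\dots=vt_m=0$. Since $Xy_n\in\ima\rho^{n-1}=\ima\rho^n$, we get $XY=Xy_nt_n=0$, a contradiction.\end{proof}

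Call a subset $\Sigma$ of $R$ \emph{square-free} if $R^1\Sigma R^1\subseteq\Sigma$ and $xR^1x=0$ for all $x\in\Sigma$. A product in which the same element of $\Sigma$ occurs twice is then zero. The next lemma is purely algebraic, and replaces the commutativity used in the example above.

\begin{lem}\label{grid}Let $k\geq1$, and let $\Sigma$ be a square-free subset of $R$ on which $\sigma_{k+1}$ vanishes. If the ideal generated by the values of $\sigma_k$ on $\Sigma$ is not nilpotent, then $R$ has a $(k,n)$-grid for every $n$.\end{lem}

\begin{proof}Let $Z$ be the set of values of $\sigma_k$ on $\Sigma$. There is a non-zero product of $2n+2$ elements of $Z$, separated by elements of $R^1$. Each element of $Z$ is a sum of elements of $\Sigma$. Expanding the two middle factors and keeping a non-zero term, we obtain $XY\neq0$ with
$$X=z_1r_1\cdots z_nr_n\,w,\qquad Y=w'\,r'_1z'_1\cdots r'_nz'_n,$$
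where $z_i,z'_i\in Z$, $r_i,r'_i\in R^1$ and $w,w'\in\Sigma$.

Write $z_i=\sigma_k(x_{i1},\dots,x_{ik})$ with $x_{il}\in\Sigma$. For each $i$ we have $X=u_iz_iw_i$, where
$$u_i=z_1r_1\cdots z_{i-1}r_{i-1}\in R^1,\qquad w_i=r_iz_{i+1}r_{i+1}\cdots z_nr_nw\in\Sigma.$$
Sort the terms of $\sigma_{k+1}(x_{i1},\dots,x_{ik},w_i)=0$ according to their last factor. This gives
$$z_iw_i=-\sum_{l=1}^k\sigma_k(x_{i1},\dots,\widehat{x_{il}},\dots,x_{ik},w_i)\,x_{il},$$
where the hat marks an omitted argument. Put
$$s_{il}=-u_i\,\sigma_k(x_{i1},\dots,\widehat{x_{il}},\dots,x_{ik},w_i).$$
Let $s_i$ be the row $(s_{il})_l$ and $x_i$ the column $(x_{il})_l$. Then $s_ix_i=X$.

Let $j\neq i$. The element $z_j$ is a factor of $u_i$ if $j<i$, and of $w_i$ if $j>i$. Every monomial of $z_j$ contains $x_{jl}$. So $s_{il}$ is a sum of elements of $R^1x_{jl}R^1$, and $s_{il}x_{jl}=0$. Hence $s_ix_j=0$.

The treatment of $Y$ is the mirror image. Write $z'_i=\sigma_k(y_{i1},\dots,y_{ik})$ with $y_{il}\in\Sigma$, and $Y=w'_iz'_iu'_i$ with
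$$w'_i=w'r'_1z'_1\cdots z'_{i-1}r'_i\in\Sigma,\qquad u'_i=r'_{i+1}z'_{i+1}\cdots r'_nz'_n\in R^1.$$
Put $t_{il}=-\sigma_k(y_{i1},\dots,\widehat{y_{il}},\dots,y_{ik},w'_i)\,u'_i$. Let $y_i$ be the row $(y_{il})_l$ and $t_i$ the column $(t_{il})_l$. Sorting the terms of $\sigma_{k+1}(y_{i1},\dots,y_{ik},w'_i)=0$ according to their first factor gives $y_it_i=Y$. For $j\neq i$, the element $t_{il}$ is a sum of elements of $R^1y_{jl}R^1$, so $y_jt_i=0$.\end{proof}

\begin{prop}\label{main}Let $R$ be a ring satisfying an identity $x^N=0$. If every quotient of $R$ by a definable ideal has bounded grids, then $R$ is nilpotent.\end{prop}

\begin{proof}The hypothesis on grids passes to quotients by definable ideals, with their induced structure. We first prove the following by induction on $k$, for all rings satisfying that hypothesis.

\smallskip
\emph{A definable square-free set $\Sigma$ on which $\sigma_k$ vanishes generates a nilpotent ideal.}
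\smallskip

If $k=1$, then $\Sigma\subseteq\{0\}$. Suppose that $\sigma_{k+1}$ vanishes on $\Sigma$. By Lemma \ref{grid}, the values of $\sigma_k$ on $\Sigma$ generate a nilpotent ideal. By Lemma \ref{envelope}, they lie in a definable nilpotent ideal $K$. The image of $\Sigma$ in $R/K$ is definable and square-free, and $\sigma_k$ vanishes on it. By induction it generates a nilpotent ideal of $R/K$. As $K$ is nilpotent, $\Sigma$ generates a nilpotent ideal of $R$.

We now argue by induction on $N$, the case $N=1$ being trivial. The set
$$\Sigma=\{x\in R:xR^1x=0\}$$
is definable and square-free. By Lemma \ref{identities}, it contains all $(N-1)$-th powers, and $\sigma_N$ vanishes on it. By the statement just proved and Lemma \ref{envelope}, it lies in a definable nilpotent ideal $K$. The ring $R/K$ satisfies $x^{N-1}=0$, so it is nilpotent by induction. Hence $R$ is nilpotent.\end{proof}

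\begin{thm}\label{radical}The Jacobson radical of a small ring is nilpotent. In particular, a small nil ring is nilpotent.\end{thm}

\begin{proof}The radical is a small ring, and satisfies an identity $x^N=0$ by Corollary \ref{fitting}. Its quotients by definable ideals are small, so they have bounded grids by Lemma \ref{nogrid}. Proposition \ref{main} applies. Finally, a nil ring is its own radical.\end{proof}

A theory which is not small has $2^{\aleph_0}$ types in some finite number of variables, and a countable model realises only countably many of them. Hence:

\begin{cor}If the radical of a ring is not nilpotent, its complete theory has $2^{\aleph_0}$ countable models up to isomorphism.\end{cor}

Grids are ruled out by another condition as well. A theory has $\mathrm{TP}_2$ if there are a formula $\varphi(x;y)$ and tuples $(b_{ij})_{i,j<\omega}$ such that the formulas $\varphi(x;b_{ij})$ are pairwise inconsistent for each fixed $i$, while $\{\varphi(x;b_{i,f(i)}):i<\omega\}$ is consistent for every function $f$. Otherwise it is $\mathrm{NTP}_2$. This property is preserved under interpretation, and holds in NIP theories and in simple theories \cite{Cv}. For NIP rings, the next result is proved in \cite{DDT}.

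\begin{thm}An $\mathrm{NTP}_2$ ring satisfying an identity $x^N=0$ is nilpotent.\end{thm}

\begin{proof}By Proposition \ref{main}, it suffices to show that a ring with $(k,n)$-grids for a fixed $k$ and all $n$ has $\mathrm{TP}_2$. Let $\varphi(a;s,v)$ be the formula $sa=v$, where $a$ is a $k\times k$ matrix and $s,v$ are rows. Given a $(k,n)$-grid, put $b_{ij}=(s_i,Xy_j)$. The rows $Xy_j$ are distinct, since $Xy_jt_l=\delta_{jl}XY$. So for fixed $i$ the formulas $\varphi(a;b_{ij})$ are pairwise inconsistent. For any map $f$ from $\{1,\dots,n\}$ to itself, the matrix $\sum_ix_iy_{f(i)}$ satisfies all the $\varphi(a;b_{i,f(i)})$. Compactness concludes the proof.\end{proof}

We return to small rings, and look at the quotient by the radical. A local description, inside the algebraic closure of a finite set, is given in \cite{M2}. We want a global one. We shall use Jacobson's theorem that a skew field whose non-zero elements are all roots of unity is commutative.

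\begin{lem}\label{primitive}Let $R$ be a small ring. Its primitive quotients are matrix rings of bounded degree over skew fields. For some integer $s$, only finitely many primitive ideals $P$ satisfy $|R/P|>s$.\end{lem}

\begin{proof}Take $N$ as in Corollary \ref{fitting}. A primitive quotient acts densely, on the right, on a vector space over a skew field $D$. If this space contained independent vectors $v_0,\dots,v_N$, some $x\in R$ would satisfy $v_ix=v_{i+1}$ for $i<N$ and $v_Nx=0$. Then $v_0x^N\neq0=v_0x^{N+1}$, against $x^N\in x^{N+1}R$. So the quotient is $M_d(D)$ with $d\leq N$. In particular it is simple with an identity, and the Chinese remainder theorem applies to any finite set of primitive ideals.

Suppose that no $s$ is as required. Fix $n$, and put
$$g(z)=z\prod_{j=1}^n(z^j-1).$$
If $g$ vanishes on $D$, then $D$ is commutative and $|D|\leq\deg g$, which bounds $|M_d(D)|$. We can therefore choose distinct primitive ideals $P_1,\dots,P_n$ and elements $z_i\in R/P_i$ such that $g(z_i)$ is invertible.

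We construct non-zero orthogonal idempotents $e_1,\dots,e_n$ and elements $x_i\in e_iRe_i$ such that $g(x_i)$ is a unit of $e_iRe_i$, and $e_i\in P_j$ for $j\neq i$. At step $i$, put $f=e_1+\dots+e_{i-1}$, which lies in $P_i$. Choose $u\in R$ which maps to $z_i$ modulo $P_i$ and lies in all the other $P_j$. Replacing $u$ by $(1-f)u(1-f)$, we may assume that $fu=uf=0$. Let $e_i$ be the idempotent attached to $g(u)$ by Corollary \ref{fitting}(iii). It lies in $uR\cap Ru$, so it is orthogonal to $e_1,\dots,e_{i-1}$ and belongs to $P_j$ for $j\neq i$. It is non-zero, since $g(u)^N\in e_iRe_i$ and $g(u)^N\notin P_i$. It commutes with $u$. So $x_i=ue_i$ is as required.

The commuting factors $x_i$ and $x_i^j-e_i$ of $g(x_i)$ are units of $e_iRe_i$. Hence so is $x_i^i-x_i^k$ whenever $1\leq k\leq n$ and $k\neq i$. For a subset $S$ of $\{1,\dots,n\}$, put
$$e=\sum_{i\in S}e_i,\qquad x=\sum_{i\in S}x_i,\qquad y=\sum_{i\in S}x_i^i.$$
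For $k\geq1$, let $\varphi_k(e,x,y)$ be the formula $\exists z\ (y-x^k)z=e$. Suppose $k\leq n$. If $k\notin S$, then $y-x^k$ is a unit of $eRe$, and $\varphi_k$ holds. If $k\in S$, then $e_k(y-x^k)=0\neq e_ke$, and $\varphi_k$ fails. As $n$ and $S$ are arbitrary, every finite pattern of truth values of the $\varphi_k$ is realised. So there are $2^{\aleph_0}$ types in three variables, a contradiction.\end{proof}

\begin{thm}\label{structure}Let $R$ be a small ring. Then $J(R)$ is nilpotent, and
$$R/J(R)\cong M_{d_1}(D_1)\times\dots\times M_{d_r}(D_r)\times B,$$
where $r\geq0$, the $D_i$ are infinite small skew fields, and $B$ is a subdirect product of finite simple rings of bounded size. In particular $B$ satisfies an identity $x^m=x^{2m}$.\end{thm}

\begin{proof}The first assertion is Theorem \ref{radical}. For the second we may assume that $J(R)=0$. Take $s$ as in Lemma \ref{primitive}. After increasing it, we may assume that the primitive ideals $P_1,\dots,P_r$ of index greater than $s$ all have infinite index. Write $R/P_i=M_{d_i}(D_i)$. Let $I$ be the intersection of the other primitive ideals, with $I=R$ if there are none, and put $B=R/I$.

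A ring with at most $s$ elements satisfies $x^m=x^{2m}$ for $m=s!$. Hence so does $B$. A skew field satisfying this identity is commutative, and therefore finite. So no $R/P_i$ is a quotient of $B$, that is, $I\not\subseteq P_i$.

The map $R\to\prod_iR/P_i$ is onto. The image of $I$ is an ideal of this product with a non-zero projection on each simple factor, so it is the whole product. Thus $R\to\prod_iR/P_i\times B$ is onto. Its kernel is $J(R)=0$. Finally, each $D_i$ is isomorphic to $eRe$ for a matrix unit $e$, and so is small.\end{proof}

Each ingredient does occur. Full and strictly upper triangular matrix rings over an algebraically closed field are $\omega$-stable, and an atomless Boolean ring is $\aleph_0$-categorical. In non-zero characteristic, the $D_i$ are known.

\begin{fact}\emph{(Wagner \cite{W}, Milliet \cite{M1})} An infinite small commutative field is algebraically closed. A small skew field of non-zero characteristic is commutative.\end{fact}

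\begin{cor}\label{PI}Let $R$ be a small ring whose additive group has finite exponent. Then the $D_i$ of Theorem \ref{structure} are algebraically closed fields, and $R$ satisfies a power of a standard polynomial identity.\end{cor}

\begin{proof}The first assertion follows from the Fact. The primitive quotients of $R$ are then matrix rings of bounded degree over commutative fields, so $R/J(R)$ satisfies a standard identity. As $J(R)$ is nilpotent, $R$ satisfies a power of it.\end{proof}

\section{Open problems}

\subsection{Weakly small rings} A structure is \emph{weakly small} if it has countably many $1$-types over each of its finite subsets. In Proposition \ref{chain}, the parameters of the tree are found in an elementary extension, where weak smallness gives no information. So our proof does not improve the result of \cite{M2} for such rings.

\begin{que}Is the Jacobson radical of a weakly small ring nilpotent?\end{que}

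\subsection{Lie rings and groups} Proposition \ref{chain} is available in any small structure. Lemma \ref{nogrid}, however, relies on left and right multiplications commuting with each other, and we have no substitute for this in a Lie ring or a group. For $\aleph_0$-categorical $n$-Engel Lie algebras of characteristic $p\geq n$, nilpotency is proved in \cite{DT}.

\begin{que}Is a small $n$-Engel Lie ring nilpotent?\end{que}

\begin{que}Is the subgroup generated by the nilpotent normal subgroups of a small group nilpotent?\end{que}

\begin{thebibliography}{99}

\bibitem{BR} J. T. Baldwin and B. Rose, \emph{$\aleph_0$-categoricity and stability of rings}, J. Algebra 45 (1977), 1--16.

\bibitem{Ch1} G. Cherlin, \emph{On $\aleph_0$-categorical nilrings}, Algebra Universalis 10 (1980), 27--30.

\bibitem{Ch2} G. Cherlin, \emph{On $\aleph_0$-categorical nilrings II}, J. Symbolic Logic 45 (1980), 291--301.

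\bibitem{CR} G. Cherlin and J. Reineke, \emph{Categoricity and stability of commutative rings}, Ann. Math. Logic 9 (1976), 367--399.

\bibitem{Cv} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{DDT} C. d'Elb\'ee, Y. Davoust and J. Tindzogho Ntsiri, \emph{A Dubnov--Ivanov--Nagata--Higman theorem for NIP nilrings}, arXiv:2610.03845 (2026).

\bibitem{DT} C. d'Elb\'ee and G. Traustason, \emph{Wilson conjecture for omega-categorical Lie algebras, the Kostrikin case}, arXiv:2612.00351 (2026).

\bibitem{Dr} M. P. Drazin, \emph{Pseudo-inverses in associative rings and semigroups}, Amer. Math. Monthly 65 (1958), 506--514.

\bibitem{Her} I. N. Herstein, \emph{Noncommutative rings}, Carus Mathematical Monographs 15, Mathematical Association of America, 1968.

\bibitem{M1} C. Milliet, \emph{Small skew fields}, Math. Log. Q. 53 (2007), 86--90. Numbering follows the arXiv version of 2011.

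\bibitem{M2} C. Milliet, \emph{Fields and rings with few types}, arXiv preprint. See also \emph{Fields with few types}, J. Symbolic Logic 78 (2013), 72--84.

\bibitem{W} F. O. Wagner, \emph{Small fields}, J. Symbolic Logic 63 (1998), 995--1002.

\end{thebibliography}

\end{document}
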